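# Wavenumber Selection by Weak Noise: the Swift–Hohenberg Equation without Detailed Balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Swift–Hohenberg equation slightly above onset, forced by spatially correlated additive noise, so that detailed balance fails. We prove that its invariant measure concentrates on rolls of a single wavenumber when the noise vanishes and then the domain becomes infinite, the distance from onset being fixed. We also compute this wavenumber to second order, and show that it disagrees with a prescription proposed by Kurtze.

## 1 Introduction

We prove that weak noise selects a unique wavenumber in an irreversible pattern-forming stochastic PDE, and we determine that wavenumber near onset.

Above a Turing instability, a one-dimensional system has a whole interval of stable periodic patterns, the Eckhaus band. Noise occasionally creates or destroys a cell, and so moves the wavenumber through the band. If the dynamics is reversible, the invariant measure is a Gibbs measure and the pattern of least energy wins [VHST]. For a reversible ring of oscillators, even the transition rates are known [BMS]. Without reversibility there is no explicit functional to minimise, and it is an old question whether a preferred wavenumber exists; see the review [CH].

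The evidence has been numerical or formal. Kerszberg [Ke] observed selection in a model of solidification. Kurtze [Ku] argued that it is a general phenomenon and proposed a formula for the wavenumber. For the stabilised Kuramoto–Sivashinsky equation, selection was studied by simulation in [OKS, SK] and by numerical minimisation of the action in [QZC]. Saxena and Kosterlitz [SK] stress that true selection concerns the limit of infinite length, and ask for an analytical prediction.

On the rigorous side, the invariant measures of our equation were approximated in [BHP] by those of a reversible Ginzburg–Landau equation. That result concerns domains of length $O(1/\varepsilon)$, as the distance $\varepsilon^2$ from onset tends to zero. An approximation of this kind cannot reduce the band to a point at fixed $\varepsilon$, because on long domains neighbouring wavenumbers are much closer than its error. We know of no published proof of selection in this regime for an irreversible equation.

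### 1.1 Setting and results

On a ring of length $\ell$, consider

$$\partial_tU=-(1+\partial_x^2)^2U+4\varepsilon^2U-U^3+\sigma\,Q(-i\partial_x)^{1/2}\xi,\tag{SH}$$

where $\xi$ is space-time white noise.

**Assumption 1.1.** The spectrum $Q$ is even and $C^2$, with $Q(1)=1$, $\inf Q>0$, and $|Q^{(m)}(k)|\le C(1+|k|)^{-m}$ for $m=0,1,2$.

The field $v=Q^{-1/2}U$ is driven by white noise and has the nonlinearity $Q^{-1/2}(Q^{1/2}v)^3$, which is a gradient only if $Q$ is constant. The deterministic equation has a family of periodic equilibria, the *rolls*. They are stable for wavenumbers $|k-1|\lesssim\varepsilon/\sqrt3$.

**Theorem 1.2 (Selection).** *For every sufficiently small $\varepsilon>0$ there is a number $k_*(\varepsilon)$ with the following property. Let $\eta>0$ and $\ell\ge\ell_0(\varepsilon,\eta)$, and let $\mu_\sigma$ be invariant measures of (SH). Then every $C^1$-neighbourhood $\mathcal O$ of the set of $\ell$-periodic rolls with $|k-k_*|\le\eta$ satisfies $\mu_\sigma(\mathcal O)\to1$ as $\sigma\to0$.*

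In particular, the number of zeros per unit length tends to $k_*/\pi$ in probability, as $\sigma\to0$ and then $\ell\to\infty$.

To describe $k_*$, let $K(x)=\tanh(x/\sqrt2)$ be the kink of the Ginzburg–Landau equation

$$A_t=A_{xx}+A-|A|^2A,\qquad x\in\mathbb R.\tag{GL}$$

Let $\mathcal A$ be the solution with $\mathcal A=K+ie^{t/2}\operatorname{sech}(x/\sqrt2)+O(e^t)$ as $t\to-\infty$, and define the universal constant

$$\Gamma=\iint_{\mathbb R^2}\operatorname{Im}\big(\bar{\mathcal A}_t\,\mathcal A_{xt}\big)\,dx\,dt.$$

**Theorem 1.3 (Expansion).** *As $\varepsilon\to0$,*

$$k_*(\varepsilon)=1+\frac\Gamma\pi\,Q'(1)\,\varepsilon^2+o(\varepsilon^2),\qquad\text{and}\qquad\Gamma>-\frac\pi4.$$

Kurtze's prescription [Ku, (20)] compares rolls through the state $U=0$. Applied to the equation for $v$, it maximises $(4\varepsilon^2-(1-k^2)^2)^2/Q(k)$ and predicts $1-\frac14Q'(1)\varepsilon^2$. By Theorem 1.3 it fails whenever $Q'(1)\ne0$.

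We do not determine the value or the sign of $\Gamma$, and we do not treat the opposite order of limits. Our proof uses the Lyapunov functional of the noiseless equation, so the Kuramoto–Sivashinsky case remains open.

Section 2 gives a formal derivation and fixes notation. Section 3 computes energy barriers uniformly in $\ell$, and Section 4 confines the invariant measure to the centre of the band. Section 5 describes the optimal transitions there. The two theorems are proved in Sections 6 and 7.

## 2 Formal Derivation of the Selection Rule

Put $U(x,t)=\sqrt{8/3}\,\varepsilon\,u(\varepsilon x,4\varepsilon^2t)$, $L=\varepsilon\ell$ and $D=(1+\varepsilon^2\partial_x^2)/2\varepsilon$. On the ring of length $L$ we obtain

$$\dot u=-G(u)+\sqrt{2T}\,Q^{1/2}\xi,\qquad G(u)=D^2u-u+\tfrac23u^3,$$

where now $Q=Q(-i\varepsilon\partial_x)$, and $T$ is proportional to $\sigma^2$. The field $G$ is the gradient of

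$$E(u)=\int\tfrac12(Du)^2+P(u),\qquad P(u)=-\tfrac12u^2+\tfrac16u^4.$$

A path has *control* $r=\dot u+G(u)$ and *action* $S=\frac14\int\|Q^{-1/2}r\|^2dt$. Let $V(u,v)$ be the infimum of $S$ over paths from $u$ to $v$. We write $S^0$ and $V^0$ when $Q\equiv1$. If $\Delta E$ is the change of energy along the path, then

$$4S^0=\int\big(\|\dot u\|^2+\|G\|^2\big)dt+2\Delta E=\int\|\dot u-G\|^2dt+4\Delta E.\tag{2.1}$$

Hence, with $c_Q=1/\sup Q$,

$$V^0(u,v)=V^0(v,u)+E(v)-E(u),\qquad V(u,v)\ge c_Q\big(E(v)-E(u)\big).\tag{2.2}$$

We first argue formally. Write $k=1+\varepsilon q$, and let $V_\pm(q)$ be the cost of adding or removing one cell. The number of cells performs a random walk with rates $e^{-V_\pm/T}$. It should therefore settle where $V_+=V_-$, which is the criterion of [QZC].

The ansatz $u=\sqrt2\operatorname{Re}(Ae^{ix/\varepsilon})$ leads to (GL). For white noise, (2.2) gives $V_+-V_-\approx2\pi q$, and the optimal paths at $q=0$ are the time reversals of $\mathcal A$ and $\bar{\mathcal A}$. On amplitudes, $Q^{-1}\approx1+i\varepsilon Q'(1)\partial_x$. Evaluating this correction on the unperturbed paths, as in [BGN], changes $V_\pm$ by $\mp\varepsilon Q'(1)\Gamma$. This gives $q_*\approx\varepsilon Q'(1)\Gamma/\pi$.

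The main difficulty is that approximate values of $V_\pm$ do not exclude several crossings. We will show that $V_\pm$ are semiconcave, uniformly in $\varepsilon$ and $L$. For semiconcave functions, control of values gives control of slopes, a principle familiar from optimal control [CS].

### 2.1 Classes and fluxes

A *class* is a connected component of the set of equilibria. A class $i$ is *stable* if $V(i,j)>0$ for every other class $j$. A *transition* from $i$ to $j$ is a path that rests in $i$ for very negative times and approaches $j$ as $t\to\infty$. The infimum of its action is $V(i,j)$.

The next statement is the form of Freidlin–Wentzell theory [FW] that we need. Equations (2.3) are the balance equations of Puhalskii [P2]. A proof for our equation is given in Section A.2.

**Proposition 2.1.** *Fix $\varepsilon$ and $L$. There are finitely many classes, and every state can reach a stable class at zero cost. Every sequence $T\to0$ has a subsequence, and numbers $W_i\ge0$ indexed by the stable classes, such that the invariant measures concentrate on the classes with $W_i=0$. For every partition $(I,I')$ of the stable classes,*

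$$\min_{i\in I,\,j\in I'}\big(W_i+V(i,j)\big)=\min_{i\in I,\,j\in I'}\big(W_j+V(j,i)\big).\tag{2.3}$$

### 2.2 Notations, amplitudes, and rolls

Unless stated otherwise, limits and $o(1)$ refer to arbitrary sequences with $\varepsilon\to0$ and $L\to\infty$, with no relation between the two. Claims are meant to hold eventually, and we pass to subsequences freely. Constants do not depend on $\varepsilon$ or $L$.

As in [BHP], we use norms adapted to the critical wavenumber, namely $\|y\|_m^2=\sum_{i\le m}\|D^iy\|^2$. A further subscript $I$ restricts the norm to an interval. Put $\psi[y]=(y-i\varepsilon y')/\sqrt2$, and call $Y=e^{-ix/\varepsilon}\psi[y]$ the *amplitude* of $y$. Then

$$y=\sqrt2\operatorname{Re}(Ye^{ix/\varepsilon}),\qquad Y'=-i\sqrt2\,e^{-ix/\varepsilon}Dy.\tag{2.4}$$

It follows that $\|Y\|_{H^1(I)}\le C\|y\|_{1,I}$ on unit intervals. For a state $u$ we write $\psi=\psi[u]=Re^{i\phi}$. If $\psi$ has no zeros, its winding number $\nu(u)$ is the number of cells.

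By Lemma A.1, equilibria, and paths of bounded action issuing from them, satisfy

$$\sup_{|I|=1}\|u\|_{1,I}\le C.\tag{2.5}$$

All states below are assumed to obey (2.5). After centring at any point, their amplitudes therefore converge to some $A$, locally uniformly and weakly in $H^1_{\rm loc}$.

We will use the following consequence of weak convergence. If $f$ is real and $\sqrt2e^{-ix/\varepsilon}f\rightharpoonup F$ in $L^2$, then

$$\|f\|^2=\|F\|^2+\|f-\sqrt2\operatorname{Re}(Fe^{ix/\varepsilon})\|^2+o(1).\tag{2.6}$$

The rolls are the translates of $\mathcal U(q,(\varepsilon^{-1}+q)x)$. For $|q|\le0.9$, Lyapunov–Schmidt reduction [CE] gives

$$\mathcal U(q,\vartheta)=\sqrt{2(1-p^2)}\cos\vartheta+O(\varepsilon^2),\qquad p=q+\tfrac12\varepsilon q^2,\tag{2.7}$$

together with all derivatives in $(q,\vartheta)$. Their energy density is $e_\varepsilon(q)=e(p)+O(\varepsilon^2)$ in the same sense, where $e(q)=-\frac14(1-q^2)^2$. The roll with $n$ cells has $q_n=2\pi n/L-1/\varepsilon$ and energy $E_n$. We denote its orbit under translations by $n$.

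The following lemma lets us change the noise spectrum.

**Lemma 2.2.** *Let $u$ be a transition of bounded action with control $r$. Let $M$ be a real even Fourier multiplier with $|1-M|\le\min(C,\gamma|D|)$, and let $y$ solve $\dot y+(D^2+1)y=(1-M)r$ from zero data. Then $\|y\|_{L^2L^2}\le C\gamma$ and $\|y\|_\infty\le C\sqrt\gamma$. The path $u-y$ is a transition between the same classes, with control*

$$Mr+(2-2u^2)y+O(y^2).\tag{2.8}$$

*In particular $V(i,j)=V^0(i,j)+O(\varepsilon)$ whenever either side is bounded.*

*Proof.* Solving mode by mode gives $\|y\|_{L^2L^2}+\sup_t\|y\|\le C\gamma$ and $\sup_t\|y\|_1\le C$. The Cauchy–Schwarz inequality in Fourier space gives $\|y\|_\infty^2\le C\|y\|\|y\|_1$. Formula (2.8) follows by substitution. For the last claim take $M=Q^{\pm1/2}$, for which $\gamma=C\varepsilon$. ∎

## 3 Bounds on the Barriers

Put $q_E=1/\sqrt3$, $R_q=\sqrt{1-q^2}$ and $J(q)=e'(q)=q(1-q^2)$. Define

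$$\Pi_q(R)=\frac{R^4}4-\frac{R^2}2-\frac{J(q)^2}{2R^2}+\text{const}=\frac{(R^2-R_q^2)^2(R^2-2q^2)}{4R^2}.$$

The phase-slip barrier of Langer and Ambegaokar [LA] is

$$b(q)=2\int_{\sqrt2|q|}^{R_q}\sqrt{2\Pi_q}\,dR=b_0-\pi|q|+O(q^2),\qquad b_0=\frac{2\sqrt2}3.\tag{3.1}$$

Note that $b\le b_0$. This section shows that $b$ also governs (SH), on arbitrarily long rings.

**Theorem 3.1 (Barriers).** *Let $q_n\to q$ with $|q|<q_E$.*

*(a) The roll $n$ is a stable class. For every other stable class $j$ we have $V(n,j)\ge b(q)-o(1)$. If $E_n-E_j$ is bounded, then also $V(j,n)\ge E_n-E_j+b(q)-o(1)$.*

*(b) If $q\ne0$, there is a stable class $j$ with $E_j<E_n$ and $V(n,j)\le b(q)+o(1)$.*

*(c) If $q=0$, then $V(n,n\pm1)\to b_0$.*

*(d) For every stable class $i$ with $E_i\ge Le(\frac12)$ there is a stable class $j$ with $E_j\le E_i-1$ and $V(i,j)\le C$.*

We need four lemmas. The first two use spatial dynamics, in the spirit of [IP]. The *jet* $z=(\psi[u],-i\psi[Du])$ satisfies

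$$z'=\frac i\varepsilon z+\Big(z_2-\bar z_2,\ -(z_1+\bar z_1)+\tfrac13(z_1+\bar z_1)^3-\sqrt2\,G(u)\Big).\tag{3.2}$$

On a unit interval $I$ we have $|z|\le C(1+\|G\|_I)$. A polynomial substitution $\tilde z=z+O(\varepsilon)$ removes the nonresonant monomials. On bounded sets it gives

$$\tilde z'=\frac i\varepsilon\tilde z+\big(\tilde z_2,\,-\tilde z_1+|\tilde z_1|^2\tilde z_1\big)+O(\varepsilon)+O(|G|),\tag{3.3}$$

where the $O(\varepsilon)$ term is a function of $\tilde z$ that is small in $C^1$. So if $G\to0$ in $L^2_{\rm loc}$, then $e^{-ix/\varepsilon}z\to(A,A')$ locally uniformly, and $A$ is a stationary solution of (GL).

Let $d(x)$ be the distance from $z(x)$ to the jets of the rolls with $|q|\le\frac34$. Apply Gronwall's lemma to (3.2), starting at a minimum of $d$. For every interval $I$ of length three, this yields such a roll $U_I$ with

$$\|u-U_I\|_{2,I}^2\le C\int_I(d^2+G^2).\tag{3.4}$$

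**Lemma 3.2.** *For $q_1<q_E$ there is $\gamma>0$ with the following property. If, on an interval $I$, the jet stays within $\gamma$ of the jets of rolls with $|q|\le q_1$, then $\int_Id^2\le C\int_IG^2+C$. If $I$ is the whole ring, the last constant can be omitted.*

*Proof.* Use the coordinates $\tilde R=|\tilde z_1|$, $\tilde\phi=\arg\tilde z_1$, $\tilde p=\operatorname{Re}(\bar{\tilde z}_1\tilde z_2)/\tilde R$ and $\tilde J=\operatorname{Im}(\bar{\tilde z}_1\tilde z_2)$. Up to the errors in (3.3),

$$\tilde R'=\tilde p,\qquad\tilde p'=\tilde R^3-\tilde R+\tilde J^2/\tilde R^3,\qquad\tilde J'=0.$$

Since $J'(q)>0$, the roll jets form a graph over $(\tilde J,\tilde\phi)$, whose $\tilde\phi$-derivative is $O(\varepsilon)$. Let $y\in\mathbb R^2$ be the deviation of $(\tilde R,\tilde p)$ from this graph.

For $G=0$ the graph is invariant, and the fast rotation contributes to $y'$ a term independent of $y$. Hence

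$$y'=\begin{pmatrix}0&1\\2-6q^2&0\end{pmatrix}y+O\big((\varepsilon+\gamma)|y|+|G|\big),\qquad J(q)=\tilde J.$$

Thus $(y_1y_2)'\ge c|y|^2-CG^2$, and it remains to integrate. ∎

**Lemma 3.3.** *Let $u$ lie in a stable class. Then there is $q\in[-q_E,q_E]$ such that $z$ approaches the circle $\{R_qe^{i\phi}(1,iq)\}$ uniformly on the ring. In particular $E(u)/L\to e(q)$ and $2\pi\nu(u)/L-1/\varepsilon\to q$. If $|q|<q_E$, then $u$ is a roll.*

*Proof.* The Hessian of $E$ at $u$ is nonnegative, since otherwise a class of lower energy could be reached at zero cost. So every limit $A$ is a bounded stationary solution of (GL) with nonnegative second variation. By the maximum principle $|A|\le1$. Put $J=\operatorname{Im}\bar AA'$.

If $J=0$, we may take $A$ real. Imaginary variations give $\int\varphi'^2\ge\int(1-A^2)\varphi^2$ for all test functions $\varphi$, which forces $A^2\equiv1$.

If $J\ne0$, write $A=Re^{i\theta}$. Then $R''=\Pi'(R)$, where $\Pi=R^4/4-R^2/2-J^2/2R^2$. The second variation in the direction $(\varrho,\vartheta)$ is

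$$\int\varrho'^2+\Pi''(R)\varrho^2+(R\vartheta'+2\varrho\theta')^2.$$

For given $\varrho$, the last term can be made arbitrarily small by the choice of $\vartheta$. A nonconstant $R$ is periodic or homoclinic. Then $R'$ is a periodic or decaying null function of $-\partial^2+\Pi''(R)$ that changes sign, so there is a negative direction. Hence $R$ is constant and $\Pi''(R)\ge0$. This means that $A$ is a plane wave with $|q|\le q_E$.

For $G=0$, equation (3.2) conserves $\operatorname{Im}(\bar z_1z_2)+\varepsilon(\frac12(Du)^2-P(u))$. As $J$ is injective on $[-q_E,q_E]$, all centrings give the same $q$. The last claim follows from Lemma 3.2. ∎

Next we need energy differences of order one between states whose energies are of order $L$. We obtain them from an exact calibration. Let $\zeta(R)\in[0,1]$ be a smooth cutoff, equal to $0$ near $0$ and to $1$ near and above $R_q$. Define the smoothed winding number

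$$2\pi N(u)=L/\varepsilon+\int\zeta(R)(\phi'-1/\varepsilon)\,dx.$$

**Lemma 3.4.** *Let $q=q_n$ with $|q|\le q_E$. There are a number $J_\varepsilon=J(q)+O(\varepsilon)$ and functions $w_*,h$ on $\mathbb C$, independent of $L$, such that*

$$E(u)-E_n=2\pi J_\varepsilon\big(N(u)-n\big)+\mathcal E(u),\qquad\mathcal E(u)=\int\tfrac12\big(Du-w_*(\psi)\big)^2+h(\psi).\tag{3.5}$$

*On the roll, $Du=w_*$, $h=0$ and $dh=0$. In $C^2$ on bounded sets,*

$$w_*=-\sqrt2J(q)\zeta\frac{\cos\phi}R+O(\varepsilon),\qquad h=\Pi_q^\zeta+O(\varepsilon),\qquad\Pi_q^\zeta=\Pi_q+\frac{J(q)^2(1-\zeta^2)}{2R^2}.$$

*Proof.* With $w=Du$, (2.4) gives $R'=-\sqrt2w\sin\phi$ and $R(\phi'-1/\varepsilon)=-\sqrt2w\cos\phi$. So for any function $\Sigma(\psi)$ and constants $J_\varepsilon,c_\varepsilon$,

$$\tfrac12w^2+P(u)-c_\varepsilon-J_\varepsilon\zeta(\phi'-1/\varepsilon)-\Sigma(\psi)'=\tfrac12(w-w_*)^2+h,\tag{3.6}$$

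where

$$w_*=-\sqrt2\Big((J_\varepsilon\zeta+\Sigma_\phi)\frac{\cos\phi}R+\Sigma_R\sin\phi\Big),\qquad h=P-c_\varepsilon-\frac{\Sigma_\phi}\varepsilon-\frac{w_*^2}2.$$

Let $\partial_\phi\Sigma_1$ be $P(\sqrt2R\cos\phi)-J(q)^2\zeta^2R^{-2}\cos^2\phi$ minus its mean over $\phi$. That mean is $\Pi_q^\zeta$ up to a constant.

The boundary term in the first variation of $E$ is the one-form $\operatorname{Re}(\bar z_2\,d\psi)$. Along the closed curve $R=R_\varepsilon(\phi)$ traced by the roll, it equals $J(q)\,d\phi+O(\varepsilon)$. Let $2\pi J_\varepsilon$ be its integral over this curve. We can then choose periodic functions $s_0,s_1=O(\varepsilon)$ such that, for

$$\Sigma=\varepsilon\Sigma_1+\zeta(R)\big(s_0(\phi)+s_1(\phi)R\big),$$

the form $J_\varepsilon d\phi+d\Sigma$ equals the boundary form at every point of the curve.

The first variation of the left side of (3.6) at the roll now vanishes on every interval, for unrestricted variations. It therefore vanishes pointwise. So $w=w_*$ and $dh=0$ on the roll, and we choose $c_\varepsilon$ to make $h=0$ there.

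By construction $h=\Pi_q^\zeta+c-\zeta(s_0'+s_1'R)/\varepsilon+O(\varepsilon)$ for some constant $c$. On the curve, $h_R=0$ gives $s_1'/\varepsilon=O(\varepsilon)$. Then $h=0$ gives $c-s_0'/\varepsilon=O(\varepsilon)$, and averaging over $\phi$ shows that both terms are $O(\varepsilon)$. These relations can be differentiated in $\phi$. Finally, (3.5) is the integral of (3.6). ∎

Two consequences will be used repeatedly. First, $|h|\le C(R-R_\varepsilon(\phi))^2$. For $|q|<q_E$ we also have $h\ge c(R-R_\varepsilon(\phi))^2$ on every compact interval around $R_q$ on which $\Pi_q^\zeta$ has no other zero. Second, (2.6) gives, on bounded intervals,

$$\liminf\mathcal E_I(u)\ge\int_I\tfrac12\Big|A'-iJ(q)\zeta\frac A{|A|^2}\Big|^2+\Pi_q^\zeta(|A|).\tag{3.7}$$

Equality holds if $A$ is smooth and $\|u-\sqrt2\operatorname{Re}(Ae^{ix/\varepsilon})\|_{1,I}\to0$.

**Lemma 3.5.** *Let $q_n\to q$ with $|q|<q_E$, and let $\gamma>0$. Let $R_0>\sqrt2|q|$ be close enough to $\sqrt2|q|$. Then every state with $\min R=R_0$ and $\nu=n$ has $E\ge E_n+b(q)-\gamma$.*

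*Proof.* Take $\zeta=1$ on $[R_0,\infty)$. Then $N=n$ and $h\ge0$. Centre at a minimum of $R$. By (3.7),

$$\liminf(E-E_n)\ge\int_{\mathbb R}\tfrac12(|A|')^2+\Pi_q(|A|)\ge2\int_{R_0}^{R_q}\sqrt{2\Pi_q}\,dR.\qquad∎$$

*Proof of Theorem 3.1.* By Lemma 2.2 we may work with $V^0$.

(a) By Lemma 3.2 the roll $n$ is a class. By Lemma 3.3 every other stable class has $\nu\ne n$. A transition must therefore pass through a state as in Lemma 3.5. Both bounds follow from (2.2), and the first implies stability.

(b) Let $A=R(x)e^{i(qx+\theta(x))}$ be the stationary solution with $\operatorname{Im}\bar AA'=J(q)$ whose modulus is homoclinic to $R_q$. It has $\min R=R(0)=\sqrt2|q|$, and the integral in (3.7) over $\mathbb R$ equals $b(q)$ if $\zeta=1$ on $[|q|,\infty)$.

The proof of Lemma 3.3 provides a negative direction $\Psi\in C_c^\infty$. After a small perturbation, $\operatorname{Re}(\bar A\Psi)(0)>0$. For small $\gamma$, the functions $A\pm\gamma\Psi$ then have energy at most $b(q)-c\gamma^2$. Their minimal moduli lie respectively above and below $\sqrt2|q|$.

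To place them on the ring, truncate $B=R-R_q$ and $\theta'$ far out. Put $\vartheta=(\varepsilon^{-1}+\tilde q)x+\theta$, where $\tilde q=q_n+O(1/L)$ is such that $\vartheta$ increases by $2\pi n$ around the ring. Define

$$u=\mathcal U(\tilde q,\vartheta)+\sqrt2\operatorname{Re}\big(Be^{i\vartheta}+\varepsilon^2B_3e^{3i\vartheta}\big),\qquad u_\pm=u\pm\gamma\sqrt2\operatorname{Re}(\Psi e^{ix/\varepsilon}).$$

Here $B_3\in C_c^\infty$ cancels the third harmonic of $G(u)$ to leading order. Outside a fixed interval $u$ is an exact roll, where $G=0$ and the density of $\mathcal E$ is $O(L^{-2})$. For a distant truncation we thus have

$$\|G(u)\|\le\gamma,\qquad E(u_\pm)\le E_n+b(q)-c\gamma^2/2.$$

By Lemma 3.5, a stable class reached from $u_+$ at zero cost has $\nu=n$, so it is the roll $n$. Then (2.2) gives $V^0(n,u_+)\le b(q)$. The segment from $u_+$ to $u_-$, run in unit time, costs $O(\gamma^2)$.

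From $u_-$ we reach a stable class $j$ at zero cost. Suppose that $E_j\ge E_n$. Then $j$ is a roll with $q_j\to\pm q$, by Lemma 3.3. Since $\min R<\sqrt2|q|$ at $u_-$, Lemma 3.5 applied to $j$ forbids reaching $j$ at zero cost. So $E_j<E_n$.

(c) Use the same construction with $A=-K$, with $\Psi$ a truncation of $i\operatorname{sech}(x/\sqrt2)$, with $\theta$ running from $0$ to $\mp\pi$, and with $B=Ae^{-i\theta}-1$. The term $J_\varepsilon(N-n)$ in (3.5) tends to zero. The two perturbed states pass the origin on opposite sides, and their winding numbers are $n$ and $n\pm1$. By Lemma 3.5 they reach these two rolls at zero cost.

(d) Locally the class converges to a plane wave with $\frac12\le|q|\le q_E$. Remove one turn of the phase over a long but fixed interval. This lowers the energy by nearly $2\pi|J(q)|>2$. Adding the corresponding compactly supported perturbation in unit time has bounded cost. We then descend to a stable class. ∎

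## 4 Concentration at the Centre of the Band

Stable states at the edge of the band need not be rolls, and we know little about transitions between them. We exclude them by estimating fluxes across energy levels.

**Theorem 4.1 (Localisation).** *A stable class with $W_i=0$ is a roll with $q_i=o(1)$.*

*Proof.* Fix $0<q_0<\frac12<q_1<q_E$, and put $\lambda_0=Le(q_0)$ and $\lambda_1=Le(q_1)$. Let $\Phi(\lambda)$ be the common value in (2.3) for $I=\{i:E_i<\lambda\}$. With $c_*=c_Q/2$, we claim that

$$\Phi(\lambda)\ge c_*(\lambda-\lambda_0)-o(L),\qquad\lambda_0\le\lambda\le\lambda_1.\tag{4.1}$$

Write $\Phi(\lambda)=W_i+V(i,j)$ with $E_i<\lambda\le E_j$. If $E_i<\lambda_0$, then $\Phi(\lambda)\ge c_*(\lambda-\lambda_0)$ by (2.2). Otherwise $i$ is a roll, and

$$V(i,j)\ge b(q_i)+c_*(E_j-E_i)-o(1).$$

For $E_j-E_i\ge b_0/c_*$ this follows from (2.2). For smaller differences $j$ is a roll with $|q_j|=|q_i|+o(1)$, and it follows from Theorem 3.1(a).

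Theorem 3.1(b) gives $\Phi(E_i)\le W_i+b(q_i)+o(1)$. Therefore

$$\Phi(\lambda)\ge\Phi(E_i)+c_*(\lambda-E_i)-o(1).$$

There are fewer than $L$ rolls in question, so iteration proves (4.1).

Now let $W_i=0$. If $E_i\ge\lambda_1$, repeated use of Theorem 3.1(d), together with Lemma 3.3, gives

$$\Phi(\lambda_1)\le C\big(e(q_E)-e(q_1)\big)L+o(L).$$

Neither $C$ nor $c_*$ depends on $q_1$, so this contradicts (4.1) for $q_1$ close to $q_E$.

If $\lambda_0\le E_i<\lambda_1$, then $\Phi(E_i)\le b_0+o(1)$, and (4.1) gives $E_i\le\lambda_0+o(L)$. As $q_0$ was arbitrary, Lemma 3.3 concludes the proof. ∎

## 5 Structure of Optimal Transitions

From now on our sequences also satisfy $q_n\to0$. We fix $\zeta$ with $\zeta=1$ on $[\frac12,\infty)$. Then $h\ge c(R-R_\varepsilon(\phi))^2$ on the whole range allowed by (2.5). As $h$ is nonnegative and bounded in $C^2$, the functional $\sqrt{\mathcal E}$ is Lipschitz for $\|\cdot\|_1$. The limit functional in (3.7) is

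$$\mathcal E_0(A)=\int\tfrac12|A'|^2+\tfrac14(1-|A|^2)^2\ge\frac1{\sqrt2}\int\big|1-|A|^2\big|\,|A'|.\tag{5.1}$$

In particular $\mathcal E_0(A)\ge b_0-\sqrt2\inf|A|$.

**Theorem 5.1 (Short transitions).** *There is $\beta>0$ such that the following holds for small $\varepsilon$, $|q_n|$ and $1/L$. The minimum of $V(n,j)$ over stable $j\ne n$ is attained at $n+1$ or $n-1$. For either sign and all small $\delta>0$, there is a transition from $n$ to $n\pm1$ with*

$$S\le V(n,n\pm1)+\delta^2,\qquad\int\big(\|\dot u\|^2+\|G\|^2+\|d\|^2\big)dt\le C|\log\delta|.\tag{5.2}$$

*It can be chosen such that $\mathcal E(u(0))\le b_0-\frac34\beta$, and all zeros of $\psi$ satisfy $t<0$ and $|x|+|t|\le C|\log\delta|$.*

Call a state *$\gamma$-flat* if $|R-1|\le\gamma$ everywhere. Call it *$\gamma$-kinked* if its amplitude is within $\gamma$ of some $e^{i\phi_0}K(\cdot-x_0)$ on $|x-x_0|\le1/\gamma$, and $|R-1|\le\gamma$ elsewhere.

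For a flat state $N$ is an integer. For a kinked state $N$ is within $O(\gamma)$ of a half-integer. Indeed, the core contributes $O(\gamma)$ to the integral defining $N$, while $\arg A$ changes across it by $\pi$ modulo $2\pi$.

**Lemma 5.2.** *Let $\gamma,\beta>0$ be small.*

*(a) There is $\kappa>0$ such that states with $\mathcal E\le\frac32b_0$ and $\|G\|\le\kappa$ are $\gamma$-flat or $\gamma$-kinked.*

*(b) If $\mathcal E\le2b_0$, then $\|d\|^2\le C(1+\|G\|^2)$. If $\mathcal E\le b_0-\beta$, then $\|d\|\le C_\beta\|G\|$.*

*(c) We have $|N-\nu|\le C\mathcal E/\min R$. If $\mathcal E\le b_0-\beta$, then $\min R\ge\beta/2$. If in addition the state is $\gamma$-kinked, then $|N-\nu|<1$.*

*Proof.* (a) The stationary solutions with $\mathcal E_0<\infty$ are the unimodular constants and the kinks. Each kink carries the energy $b_0$. The claim follows by compactness.

(b) Call a unit interval bad if the hypothesis of Lemma 3.2 with $q_1=\frac14$ fails on it. By the same compactness, each bad interval carries a fixed amount of $\mathcal E+\|G\|^2$. On a bad interval $d\le C(1+\|G\|_I)$, and between bad intervals Lemma 3.2 applies. This proves the first bound. If $\mathcal E\le b_0-\beta$ and $\|G\|$ is small enough, there are no bad intervals, which proves the second.

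(c) Each unit interval meeting $\{R\le\frac12\}$ carries a fixed amount of $\mathcal E$, and contributes at most $C/\min R$ to $N-\nu$. This proves the first claim. The second follows from (5.1).

For the third, pass to the limit $A=Re^{i\theta}$. Put $R_0=\min R$, $f=(1-R^2)/\sqrt2$ and $m=3/(4\sqrt2)$. Where $R\le\frac12$ we have $f\ge m$, and the Cauchy–Schwarz inequality gives

$$f|A'|\ge mR_0|\theta'|+\big(f-mR_0^2/R^2\big)|R'|.$$

With $\Theta=\int_{R\le1/2}|\theta'|$, (5.1) yields $b_0\ge mR_0\Theta+b_0-\sqrt2R_0-2mR_0$. So $\Theta\le14/3<2\pi$. ∎

By (3.5) and part (c), states with $\mathcal E\le b_0-\beta/2$ and $|\nu-n|\le1$ satisfy $\mathcal E=E-E_n+o(1)$. A continuity argument gives the following trapping property.

**(T)** *Suppose that $E-E_n\le b_0-\frac23\beta$ along a path. If one state on the path has $\mathcal E\le b_0-\beta/2$ and $\nu=m$, where $|m-n|\le1$, then all of them do.*

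By part (b), the only equilibria among these states are the rolls $m$.

**Proposition 5.3.** *Fix a small $\beta>0$. Let $u$ be a transition from $n$ to another stable class with $S\le b_0+o(1)$. Then $S^0\to b_0$, the final class is $n\pm1$, and $\mathcal E\le b_0+o(1)$ throughout. There are times $t_-<t_1<t_+$ such that:*

1. *$\mathcal E\le b_0-\beta+o(1)$ outside $(t_-,t_+)$;*
2. *$\int_{-\infty}^{t_1}\|\dot u-G\|^2\to0$ and $t_1-t_-\to\infty$;*
3. *$\int_{t_-}^{t_+}(\|\dot u\|^2+\|G\|^2)\le5\beta$;*
4. *on $[t_-,t_+]$ the state is $\omega$-kinked with $N=n\pm\frac12+O(\omega)$, where $\omega=\omega(\beta)\to0$ as $\beta\to0$.*

*Proof.* Apply Lemma 2.2 with $M$ the projection onto $|D|\le\varepsilon^{-1/2}$. Theorem 3.1(a) gives $\frac14\int\|Mr\|^2\ge b_0-o(1)$. Since $Q\to1$ on the range of $M$, it follows that $(1-M)r\to0$ and $S^0\to b_0$.

The final class $j$ has energy at most $E_n+b_0+o(1)$, so it is a roll with $q_j\to0$. Theorem 3.1(a) applied to $j$ then gives $E_j\le E_n+o(1)$.

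Let $E$ be maximal at time $t_1$. By Lemma 3.5 the maximum is at least $E_n+b_0-o(1)$. By (2.1), both paths $v_\pm(t)=u(t_1\pm t)$, $t\ge0$, therefore have action $o(1)$. Let $t_\pm$ be the times nearest to $t_1$ at which $E=E_n+b_0-\beta$. Then (2.1) gives property 3, and $E\le E_n+b_0-\beta+o(1)$ outside $(t_-,t_+)$. By (T), property 1 and $\nu=n$ hold for $t\le t_-$.

Suppose that $\tau=t_1-t_-$ stays bounded. The paths $v_\pm$ start at the same point and their controls tend to zero. So $v_+-v_-\to0$ in $\|\cdot\|_1$ uniformly on $[0,\tau]$, and $\dot v_+-\dot v_-\to0$ in $L^2$. Both paths lose the energy $\int\|\dot v_\pm\|^2+o(1)$. Hence $v_+(\tau)$ has $\nu=n$ and $\mathcal E=b_0-\beta+o(1)$. By (T) the transition returns to $n$, a contradiction. This proves property 2.

By property 3 and the parabolic energy estimate,

$$\|u(t)-u(s)\|_1\le C\sqrt\beta\qquad\text{for }s,t\in[t_-,t_+],\ |s-t|\le1.\tag{5.3}$$

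For each $t$ there is such an $s$ with $\|G(u(s))\|^2\le5\beta$. As long as $N$ stays within $1$ of its value at $t_-$, we have $\mathcal E=E-E_n+o(1)$. Lemma 5.2(a) and (5.3) then show that $u(t)$ is $\omega$-flat or $\omega$-kinked. By continuity the type cannot change, and $N$ stays near one integer or half-integer. This description therefore persists up to $t_+$.

In the flat case $\nu(u(t_+))=n$, which (T) excludes. In the kinked case, Lemma 5.2(c) shows that both numbers $\nu(u(t_\pm))$ are adjacent to the half-integer. By (T) they differ, and the remaining claims follow. ∎

An optimal path may stay near the kink for arbitrarily long. We shorten it by using the unstable direction.

**Lemma 5.4.** *If $u$ is $\omega$-kinked with $\omega\to0$, then $H_u=D^2-1+2u^2$ has exactly one eigenvalue below $-\frac1{20}$. It is simple and tends to $-\frac12$. The amplitude of the normalised eigenfunction tends locally to a nonzero real multiple of $ie^{i\phi_0}\operatorname{sech}((x-x_0)/\sqrt2)$.*

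*Proof.* Integrating the oscillating terms by parts gives

$$\langle y,H_uy\rangle=\int(Dy)^2+(2|A|^2-1)|Y|^2+\operatorname{Re}(\bar A^2Y^2)+O(\varepsilon)\|y\|_1^2,$$

where $A$ and $Y$ are the amplitudes of $u$ and $y$. The potential terms are at least $(|A|^2-1)|Y|^2$. So normalised functions with $\langle y,H_uy\rangle\le-\frac1{20}$ keep a fixed mass near $x_0$, and have nonzero limits.

Limits of eigenfunctions are eigenfunctions of $(-\partial^2-1+3K^2)\oplus(-\partial^2-1+K^2)$. The only negative eigenvalue of this operator is $-\frac12$, with eigenfunction $i\operatorname{sech}(x/\sqrt2)$. Two orthonormal eigenfunctions would thus have a normalised combination with limit zero, which is impossible. Existence follows by using the limit as a test function. ∎

*Proof of Theorem 5.1.* The first claim follows from Theorem 3.1(c) and Proposition 5.3.

Choose small constants $\gamma$, then $\alpha_*\ll\gamma$, then $\beta$ with $\sqrt\beta+\omega(\beta)\ll\gamma\alpha_*$. Take a transition with $S\le V(n,n\pm1)+\delta^3$.

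Suppose first that $t_+-t_-\le C|\log\delta|$. Then (5.2) follows from (2.1), property 1 and Lemma 5.2(b). By (5.3) the kink moves at bounded speed. It suffices to put the origin at the position of the kink at time $t_+$.

Otherwise let $t_-=0$. Let $g_m$ be the normalised unstable eigenfunction of $H_m=H_{u(m)}$. By (5.3) we can orient these so that $\|g_{m+1}-g_m\|_1\le C\sqrt\beta$. On $[0,1]$ add $\alpha_1tg_1$ to the path, where $|\alpha_1|=\delta^3$. This costs $O(\delta^3)$. From time $1$ on, keep the original control.

The difference $y$ between the new and the old path satisfies, by Duhamel's formula,

$$\|y(m+1)-e^{-H_m}y(m)\|_1\le C\big(\sqrt\beta+\|y(m)\|_1\big)\|y(m)\|.$$

Write $y(m)=\alpha_mg_m+y_m^\perp$. The operator $e^{-H_m}$ multiplies $g_m$ by nearly $e^{1/2}$. On the complement it has norm at most $e^{1/20}$, and it is bounded from $L^2$ to $\|\cdot\|_1$. Induction gives

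$$\tfrac32\le\alpha_m/\alpha_{m-1}\le2,\qquad\|y_m^\perp\|\le\gamma|\alpha_m|,\qquad\|y_m^\perp\|_1\le C\gamma|\alpha_m|,$$

up to the first $m$ with $|\alpha_m|\ge\alpha_*$. This $m$ is at most $C|\log\delta|$.

By (5.3) we have $|\langle G(u(m)),y\rangle|\le C\sqrt\beta\|y\|_1$. Taylor's formula at time $m$ gives

$$E(u+y)\le E(u)+C\sqrt\beta\,\alpha_*-\alpha_*^2/5\le E_n+b_0-\beta.$$

Near the kink, the amplitude of $u+y$ is $e^{i\phi_0}(K+ic\alpha_m\operatorname{sech})+O(\gamma\alpha_*)$, with $c$ bounded away from zero. It passes the origin on the side determined by the sign of $\alpha_1$. So we can give it either winding number adjacent to $n\pm\frac12$, and we choose $n\pm1$.

We now switch off the control. By (T) the path converges to the roll $n\pm1$. We conclude as in the first case, with $m$ in place of $t_+$. ∎

## 6 Main Selection Result

Write $V_\pm(q,n)$ for $V(n,n\pm1)$ on the ring of length $L=2\pi n/(\varepsilon^{-1}+q)$. Thus $q$ becomes a continuous variable.

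**Theorem 6.1 (Monotonicity).** *There is $q_2>0$ such that, for each small fixed $\varepsilon$, the functions $V_\pm(\cdot,n)$ converge uniformly on $[-q_2,q_2]$ as $n\to\infty$. Their limits $V_\pm$ are continuous, and for $q<q'$,*

$$V_+(q')-V_+(q)\ge2(q'-q),\qquad V_-(q')-V_-(q)\le-2(q'-q).\tag{6.1}$$

The proof needs a local phase that is exact on rolls. Fix an even probability density $\varphi\in C_c^\infty(-1,1)$, and put $a=\sqrt2(\varphi e^{ix/\varepsilon})*u$. For a roll with parameter $\kappa$ and local phase $\vartheta$,

$$\big((\arg a)'-1/\varepsilon,\ \arg a\big)=(\kappa,\vartheta)+O(\varepsilon^\infty),$$

with all derivatives. Inverting this near-identity map defines $\kappa[u]$ and $\vartheta[u]$ for general $u$, wherever $|a|\ge0.1$ and $|(\arg a)'-1/\varepsilon|\le0.8$. There, $\kappa[u]$, $\vartheta[u]-x/\varepsilon$ and their $x$-derivatives depend smoothly on $u\in L^2(x-1,x+1)$, uniformly in $\varepsilon$.

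**Lemma 6.2.** *For small $\varepsilon$, $|q|$, $1/L$ and $s>0$, both functions $f=V_\pm(\cdot,n)$ satisfy*

$$f(q+s)+f(q-s)-2f(q)\le Cs^2|\log s|,\qquad|f(q+s)-f(q)|\le Cs|\log s|.$$

*Proof.* Dilation by $\lambda=1+\varepsilon\delta$ changes the parameter $\kappa$ into $\kappa_\delta=\kappa+(1+\varepsilon\kappa)\delta$. It does not map rolls to rolls, so we correct the profile by

$$X_\delta(u)=\Xi\cdot\big(\mathcal U(\kappa[u]_\delta,\vartheta[u])-\mathcal U(\kappa[u],\vartheta[u])\big).$$

Here $\Xi$ is a smooth cutoff in $|a|$ and $(\arg a)'-1/\varepsilon$. It is supported where the phase is defined, and equals $1$ on rolls with $|\kappa|\le\frac34$.

The map $u\mapsto(u+X_\delta(u))(\lambda\,\cdot)$ sends each of these rolls exactly to a roll. It therefore turns a transition at $(q,n)$ into one at $(q_\delta,n)$. The action of the latter is

$$S(\delta)=\frac1{4\lambda}\int\big\|Q(-i\lambda\varepsilon\partial_x)^{-1/2}r_\delta\big\|^2dt,\qquad r_\delta=\partial_t(u+X_\delta)+G_\delta(u+X_\delta).$$

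Here $G_\delta$ is $G$ with $D$ replaced by $\lambda^2D-\delta(1+\varepsilon\delta/2)$.

By (2.7), $X_\delta$ is the sum of a slowly modulated first harmonic and $\varepsilon^2$ times a function varying on the scale $\varepsilon$. Hence $X_\delta$, $DX_\delta$, $D^2X_\delta$ and their $\delta$-derivatives are bounded Lipschitz functions of $u\in L^2(x-1,x+1)$, uniformly in $\varepsilon$. In particular $\|\partial_t\partial_\delta^mX_\delta\|\le C\|\dot u\|$.

The maps $u\mapsto\partial_\delta^mG_\delta(u+X_\delta(u))$ are local, are Lipschitz from $\|\cdot\|_2$ to $L^2$, and vanish on rolls. Comparing $u$ with the rolls in (3.4) and summing over intervals, we obtain

$$\|\partial_\delta^mr_\delta\|^2\le C\big(\|\dot u\|^2+\|G\|^2+\|d\|^2\big),\qquad m=0,1,2.$$

By Assumption 1.1, the multiplier in $S(\delta)$ has two bounded $\delta$-derivatives. Take the transition of Theorem 5.1 with error $s^2$. Then $|S'|+|S''|\le C|\log s|$, and Taylor's formula gives both claims. ∎

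**Lemma 6.3.** *Fix small $\varepsilon$ and $q$, and let $\eta>0$. Then $V_\pm(q,n')\le V_\pm(q,n)+2\eta$ for all sufficiently large $n$ and $n'$.*

*Proof.* In this proof constants may depend on $\varepsilon$. Take the transition of Theorem 5.1 with error at most $\eta$. We cut out its essential part and insert it into the other ring.

Let $B_\Lambda=[-\Lambda,\Lambda]\times[-\Lambda^2,0]$, and let $\gamma$ be small. By (5.2) and the pigeonhole principle there is $\Lambda\ge1/\gamma$, bounded independently of $n$, such that $B_\Lambda$ contains all zeros of $\psi$ and

$$\iint_{B_{4\Lambda}\setminus B_\Lambda}(\dot u^2+G^2+d^2)+\mathcal E_{\{\Lambda\le|x|\le4\Lambda\}}(u(0))\le\gamma^2.$$

On the simply connected region $\Omega=B_{7\Lambda/2}\setminus B_{3\Lambda/2}$, the state is locally close to a roll at all times. So $\theta=\vartheta[u]-x/\varepsilon$ is well defined there. Put $v=u-\mathcal U(\theta',x/\varepsilon+\theta)$. Since $\theta''$ and $v$ vanish on rolls, (3.4) gives

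$$\iint_\Omega\Big(\dot\theta^2+\dot\theta'^2+\sum_{m=2}^5(\partial_x^m\theta)^2+\dot v^2+\sum_{m=0}^4(\partial_x^mv)^2\Big)\le C\gamma^2.\tag{6.2}$$

The region $\Omega$ is a union of three overlapping parabolic rectangles. The parabolic Poincaré and trace inequalities yield a time-independent affine function $\theta_0$ such that

$$\sup_t\int_{\Omega_t}\Lambda^{-2}(\theta-\theta_0)^2+(\theta'-\theta_0')^2\le C\gamma^2,\tag{6.3}$$

where $\Omega_t$ denotes a time slice.

On a bounded interval, $\mathcal E_I$ controls the squared $\|\cdot\|_{1,I}$-distance to a translate of the roll $q$. This follows from Gronwall's lemma applied to (2.4) with $Du=w_*(\psi)+(Du-w_*)$. At $t=0$ we therefore have $\int_{\Omega_0}(\theta'-q)^2\le C\gamma^2$. Hence $\Lambda(\theta_0'-q)^2\le C\gamma^2$, and we may take $\theta_0'=q$ in (6.3).

Let $\chi$ be a parabolically scaled cutoff, equal to $1$ on $B_{2\Lambda}$ and to $0$ outside $B_{3\Lambda}$. For $t\le0$, put $\tilde u=u$ on $B_{2\Lambda}$, and elsewhere

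$$\tilde u=\mathcal U(\tilde\theta',x/\varepsilon+\tilde\theta)+\chi v,\qquad\tilde\theta=\theta_0+\chi(\theta-\theta_0).$$

Outside $B_{3\Lambda}$ this is one fixed roll with parameter $q$. It thus defines a path on the ring with $n'$ cells.

The expression $G(\mathcal U(\tilde\theta',x/\varepsilon+\tilde\theta))$ vanishes wherever the derivatives of $\tilde\theta$ of orders two to five do. By (6.2) and (6.3), the control of $\tilde u$ is therefore $r\mathbf 1_{B_\Lambda}+O(\gamma)$ in $L^2$.

Since $(1/Q)''$ is integrable, the kernel of $Q^{-1}$ is $O(x^{-2})$ away from the origin. So the interaction of $r\mathbf 1_{B_\Lambda}$ with the control outside $B_{4\Lambda}$ is $O(1/\Lambda)$, and so is the effect of changing the ring. Hence $S(\tilde u)\le S(u)+C\gamma$.

The function $\psi[\tilde u]$ has no zeros outside $B_{2\Lambda}$, and agrees with $\psi[u]$ on its boundary. So the winding number changes by the same amount along both paths, and $\nu(\tilde u(0))=n'\pm1$. The density of $\mathcal E$ is nonnegative and independent of $L$, so $\mathcal E(\tilde u(0))\le\mathcal E(u(0))+C\gamma^2$. For small $\gamma$, (T) shows that the uncontrolled flow takes $\tilde u(0)$ to the roll $n'\pm1$. ∎

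*Proof of Theorem 6.1.* Lemma 6.3 gives pointwise convergence, and Lemma 6.2 gives equicontinuity.

Let $f=V_+(\cdot,n)$ and $\Delta_s=(f(q+s)-f(q))/s$. Lemma 6.2 gives $\Delta_s\ge\Delta_{2s}-Cs|\log s|$. Fix a small $s_0$. Given $s\le s_0$, choose $m$ with $s_1=2^ms\in[s_0,2s_0]$. Summation gives

$$\Delta_s\ge\Delta_{s_1}-Cs_0|\log s_0|.$$

Now let $\varepsilon$, $q$ and $1/L$ tend to zero. Theorem 3.1(c) gives $f(q)\to b_0$. Since $E_{n+1}-E_n=2\pi J(q_n)+o(1)$, Theorem 3.1(a) and (3.1) give

$$f(q+s_1)\ge2\pi J(s_1)+b(s_1)-o(1)\ge b_0+\pi s_1-Cs_1^2-o(1).$$

Thus $\Delta_s\ge\pi-Cs_0|\log s_0|-o(1)\ge2$, uniformly in $s\le s_0$. For $V_-$ the same argument applies to backward differences. ∎

*Proof of Theorem 1.2.* By Theorem 3.1(c), $V_+(0)-V_-(0)\to0$ as $\varepsilon\to0$. By (6.1), $V_+-V_-$ therefore has exactly one zero $q_*\in[-q_2,q_2]$, and $q_*=o(1)$. Put $k_*=1+\varepsilon q_*$.

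Fix $\varepsilon$ and let $L\to\infty$. By Theorem 4.1, a stable class with $W=0$ is a roll $n$ with $|q_n|\le q_2$. Suppose that $q_n\ge q_*+2\eta$.

For all rolls $m$ with $q_*+\eta\le q_m\le q_n$, the cheapest exit leads to $m-1$, by Theorems 5.1 and 6.1. Equation (2.3) with $I=\{m\}$ gives

$$W_m+V(m,m-1)\le W_{m+1}+V(m+1,m).$$

We iterate from the smallest such $m$ up to $n$, and use $W_m\ge0=W_n$. This gives $V_-(q_*+\eta)\le V_-(q_n)+o(1)$, which contradicts (6.1). The case $q_n\le q_*-2\eta$ is symmetric.

The required length does not depend on the subsequence in Proposition 2.1, so the theorem follows. ∎

## 7 Expansion of the Selected Wavenumber

This section justifies the perturbative calculation of Section 2.

**Theorem 7.1.** *As $\varepsilon$, $q_n$ and $1/L$ tend to zero,*

$$V(n,n\pm1)=V^0(n,n\pm1)\mp\varepsilon Q'(1)\Gamma+o(\varepsilon).$$

We first identify the limit of the optimal paths.

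**Lemma 7.2.** *Let $u$ be a transition from $n$ to $n+1$ as in Proposition 5.3. After shifts in space and time, and up to a constant phase factor, its amplitude converges locally uniformly to $A(x,t)=\mathcal A(x,-t)$. Moreover $r-\sqrt2\operatorname{Re}(2A_te^{ix/\varepsilon})\to0$ in $L^2L^2$. For transitions to $n-1$ the same holds with $\bar{\mathcal A}$.*

*Proof.* Centre at the kink at time $t_-$, and reverse time. By (2.5) and the $L^2$ bound on $\dot u$, the amplitudes converge to some $B$. By Proposition 5.3, $B$ solves (GL) for all $t\in\mathbb R$, with $\mathcal E_0(B(t))\le b_0$ and $\mathcal E_0(B(0))<b_0$. For $t\le0$ it is $\omega$-kinked.

Fix $t\le0$ and let $\Psi=ie^{i\phi_0}\operatorname{sech}((x-x_0)/\sqrt2)$. The function $s\mapsto\mathcal E_0(B+s\Psi)$ is uniformly concave for $|s|\le\alpha_*$. The two endpoints pass the origin on opposite sides. So $B+s\Psi$ has a zero for some such $s$, and then its energy is at least $b_0$. Consequently

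$$\int_{-\infty}^t\|B_t\|^2\le b_0-\mathcal E_0(B(t))\le C|s|\,\|B_t(t)\|-cs^2\le C\|B_t(t)\|^2.$$

The left side thus decays exponentially as $t\to-\infty$. Hence $B(t)$ converges exponentially to a kink, in $L^2$ and, by smoothing, in $H^1$.

The linearisation of (GL) at $K$ has spectrum $(-\infty,0]\cup\{\frac12\}$. So $B$ lies on the one-dimensional strong unstable manifold, whose two branches are $\mathcal A$ and $\bar{\mathcal A}$. By Lemma A.2 the argument of $\mathcal A$ decreases in $x$. The branch $\mathcal A$ therefore has $N\ge\nu$ and corresponds to $n+1$.

Finally, $\sqrt2e^{-ix/\varepsilon}r\rightharpoonup2A_t$. By Lemma A.2, $\iint r^2\to4b_0=\iint|2A_t|^2$. Strong convergence follows from (2.6). ∎

*Proof of Theorem 7.1.* Take a transition that is optimal up to $\varepsilon^2$, for either $S$ or $S^0$. Apply Lemma 2.2 with $M=Q^{-1/2}$ or $M=Q^{1/2}$ respectively. Put $F=2A_t$.

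The maps $r\mapsto y/\varepsilon$ are uniformly bounded on $L^2L^2$. By Lemma 7.2, $y/\varepsilon$ therefore converges strongly, in the sense of (2.6), to the solution of

$$(\partial_t+1-\partial_x^2)Y=iM'(1)F_x.$$

Differentiating the time-reversed equation (GL) gives

$$(2-2|A|^2)F-A^2\bar F=(-\partial_t+1-\partial_x^2)F.$$

The left side is the limit amplitude of $(2-2u^2)r$. Integration by parts yields

$$\frac1\varepsilon\iint r\,(2-2u^2)\,y\ \longrightarrow\ \operatorname{Re}\iint\bar F\,iM'(1)F_x=\mp4M'(1)\Gamma.$$

Moreover $Q^{-1/2}r-r\to0$ and $y^2=o(\varepsilon)$ in $L^2L^2$.

For $M=Q^{1/2}$, formula (2.8) now gives $S(u-y)=S^0(u)\mp\varepsilon Q'(1)\Gamma+o(\varepsilon)$. For $M=Q^{-1/2}$ it gives $S^0(u-y)=S(u)\pm\varepsilon Q'(1)\Gamma+o(\varepsilon)$. These are the two required inequalities. ∎

*Proof of Theorem 1.3.* Theorem 6.1 also applies to $Q\equiv1$. Letting $n\to\infty$ in (2.2) gives $V_+^0-V_-^0=2\pi e_\varepsilon'$. Since $q_*\to0$, Theorem 7.1 gives

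$$0=2\pi e_\varepsilon'(q_*)-2\varepsilon Q'(1)\Gamma+o(\varepsilon).$$

As $e_\varepsilon'(q_*)=(1+o(1))q_*+O(\varepsilon^2)$, the expansion follows. The bound on $\Gamma$ is part of Lemma A.2. ∎

## Appendix A Technical Estimates

### A.1 A priori bounds

**Lemma A.1.** *Equilibria satisfy (2.5). If $u(0)$ satisfies (2.5) and the action is bounded, then for small $\varepsilon$ the whole path satisfies (2.5), with a larger constant.*

*Proof.* Extend $u$ periodically. Let $\varrho=\operatorname{sech}(x-x_0)$ and $|f|^2=\int_{\mathbb R}\varrho f^2$. We have

$$D(\varrho f)=\varrho Df+\varepsilon\varrho'f'+\tfrac\varepsilon2\varrho''f,\qquad|\varepsilon f'|^2\le C|f|^2+2\varepsilon|f||Df|.$$

Put $F=\frac12|Du|^2+\frac16|u^2|^2$. Testing the equation with $\varrho u$ gives

$$\tfrac d{dt}|u|^2+|u|^2+F\le C(1+\|r\|^2).$$

This proves the claim for equilibria, and bounds $\int_t^{t+1}F$ in general. Testing with $\varrho\dot u$ gives

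$$\dot F\le-\tfrac12|\dot u|^2+C\big(|r|^2+|u|^2+|Du|^2+\varepsilon|Du||D^2u|\big).$$

Insert $D^2u=r-\dot u+u-\frac23u^3$. As long as $\varepsilon\|u\|_\infty\le1$, we get $\dot F\le C(1+F+\|r\|^2)$. The uniform Gronwall lemma bounds $F$ for all $t$ and $x_0$. This bounds $\|u\|_\infty$, which closes the argument for small $\varepsilon$. ∎

### A.2 Large deviations of the stationary process

*Proof of Proposition 2.1.* Here $\varepsilon$ and $L$ are fixed.

**Step 1: classes.** Through (3.2), the equilibria form a compact real-analytic subset of $\mathbb R^4$. It has finitely many components, each connected by rectifiable arcs. Between equilibria $V(u,v)\le C\|u-v\|_2^2$. Subdividing arcs shows that $V=0$ within a class, and then $E$ is constant there.

Let $\mathcal O$ be a $C^1$-neighbourhood of the equilibria. By compactness, paths of bounded energy satisfy

$$\int_{m-1}^m\big(\|\dot u\|^2+\|G\|^2\big)\ge c(\mathcal O)\qquad\text{whenever }u(m)\notin\mathcal O.\tag{A.1}$$

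By (2.1), every state thus reaches some class at zero cost, and $V(i,j)=0$ with $i\ne j$ forces $E_j<E_i$. After finitely many steps we reach a stable class.

**Step 2: rate function.** Let $Z$ be the stochastic convolution for $D^2+1$. The difference $v=u-Z$ satisfies

$$\tfrac d{dt}\|v\|^2\le-c\|v\|^4+C(1+\|Z\|_\infty^4).$$

By parabolic smoothing, $\|u(1)\|_{C^{5/4}}$ is bounded in terms of $\sup_{t\le1}\|Z\|_{C^{5/4}}$ alone. So invariant measures exist, and they are exponentially tight in $C^1$.

An exponentially tight sequence has a subsequence satisfying a large deviation principle with a good rate function $W$ [P1]. The solution depends continuously on the independent pair $(u(0),Z)$. By the contraction principle, the stationary process on a bounded time interval has the good rate function $W(u(0))+S(u)$.

Stationarity implies that $W(v)\le W(u)+V(u,v)$, so $W$ has a constant value $W_i$ on each class. It also implies that $E$ is bounded on the sublevel sets of $W$.

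By (A.1), a path of bounded rate lies outside $\mathcal O$ at a bounded number of integer times, whatever its duration. Hence the invariant measure of $\mathcal O$ tends to $1$. It therefore concentrates on the classes with $W_i=0$.

**Step 3: balance for all classes.** For a set $I$ of classes, stable or not, put $\Phi(I)=\min_{i\in I,j\notin I}(W_i+V(i,j))$. Let $\mathcal O_1$ and $\mathcal O_2$ be small neighbourhoods of $I$ and of its complement.

Let $p_T$ be the probability that $u(0)\in\mathcal O_1$ and that the next visit to $\mathcal O_1\cup\mathcal O_2$ at an integer time is in $\mathcal O_2$. Passages in the two directions alternate. By stationarity, $p_T$ is therefore unchanged when the two sets are exchanged.

We have $\mathbb P(u(0)\in\mathcal O_1,u(m)\in\mathcal O_2)\le mp_T$, and so $\liminf T\log p_T\ge-\Phi(I)$. On the other hand,

$$p_T\le\sum_{m\le m_0}\mathbb P\big(u(0)\in\mathcal O_2,\ u(m)\in\mathcal O_1\big)+\mathbb P\big(u(1),\dots,u(m_0)\notin\mathcal O_1\cup\mathcal O_2\big).$$

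By Step 2, the rate of the last term tends to infinity with $m_0$.

The other terms have rate at least $\Phi(I^c)-\eta$ if the neighbourhoods are small, uniformly in $m$. Indeed, $W$ is lower semicontinuous. Also, both ends of a path can be moved into the nearby classes at small cost, because the difference of two solutions with the same control is smoothed instantly. By symmetry we conclude that $\Phi(I)=\Phi(I^c)$.

**Step 4: removal of unstable classes.** For a class $s$, let $I=\{i:W_s=W_i+V(i,s)\}$. We claim that $I$ contains a stable class.

If it does not, then $\Phi(I)=\min_IW$ by Step 1. By Step 3 there are $l\notin I$ and $m\in I$ with $W_l+V(l,m)\le W_m$. This implies $l\in I$, a contradiction. In particular, unstable classes have $W_s>0$.

Finally, let $(I,I')$ be a partition of the stable classes. Suppose that the left side $\Phi_0$ of (2.3) is smaller than the right side. Put

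$$W_s'=\min_{j\in I'}\big(W_j+V(j,s)\big),\qquad I''=I'\cup\{s:W_s'\le\Phi_0\}.$$

Then $I''$ is disjoint from $I$. An unstable $s\in I''$ thus reaches $I'$ at zero cost. So $W_i+V(i,s)\ge\Phi_0$ for all $i\in I$, and the claim above gives $W_s=W_s'$.

It follows that $W_s+V(s,m)\ge W_m'>\Phi_0$ for all $s\in I''$ and $m\notin I''$. Hence $\Phi(I'')>\Phi_0\ge\Phi(I''^c)$, which contradicts Step 3. ∎

### A.3 Relaxation of the kink

**Lemma A.2.** *The argument of $\mathcal A$ is nonincreasing in $x$. Moreover $\iint|\mathcal A_t|^2=b_0$, the integral defining $\Gamma$ converges absolutely, and $\Gamma>-\pi/4$.*

*Proof.* Write $\mathcal A=a_1+ia_2=Re^{i\theta}$ and $\rho=R^2$. The expansion of $\mathcal A$ at $t=-\infty$ holds in all Sobolev norms and may be differentiated. By uniqueness, $a_1$ is odd and $a_2$ is even in $x$. The maximum principle gives $R\le1$.

**Step 1: signs.** Let $f$ solve a linear cooperative parabolic system on $x>0$, with nonnegative source and with Dirichlet or Neumann conditions. Suppose that the limit operator at $t=-\infty$ has spectrum in $(-\infty,\frac12]$, and that the negative part satisfies $\|f_-\|=O(e^t)$. Then $\frac d{dt}\|f_-\|^2\le(1+o(1))\|f_-\|^2$ as $t\to-\infty$, which forces $f\ge0$.

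This applies first to $a_1$ and $a_2$. It then applies to $(-\partial_ta_1,\partial_ta_2)$ and $(\partial_xa_1,-\partial_xa_2)$, whose coupling coefficient is $2a_1a_2\ge0$. On $x>0$ we obtain

$$J:=\operatorname{Im}(\bar{\mathcal A}\mathcal A_x)\le0,\qquad J_x=\operatorname{Im}(\bar{\mathcal A}\mathcal A_t)\ge0,\qquad\operatorname{Re}(\bar{\mathcal A}_x\mathcal A_t)\le0.$$

In particular, $\theta$ decreases from $\pi$ to $0$ along the line. Next,

$$(\partial_t-\partial_x^2-4+6\rho)\rho_x=-4\operatorname{Re}(\bar{\mathcal A}_x\mathcal A_t)\ge0.$$

The limit Dirichlet operator has the positive null function $(K^2)'$. The same principle therefore gives $\rho_x\ge0$ on $x>0$.

**Step 2: the energy tends to zero.** For $t\ge0$, (5.1) bounds $R$ from below. Since $\iint|\mathcal A_t|^2\le b_0$, we have $\|\theta\|_{L^2(0,\infty)}\le C\|a_2\|\le C(1+\sqrt t)$. Choose times $t\to\infty$ with $\sqrt t\,\|\mathcal A_t\|\to0$.

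We have $|J_x|\le|\mathcal A_t|$ and $J(0)^2\le\|J\|\|J_x\|$. Along the chosen times,

$$\int R^2\theta_x^2=-\pi J(0)-2\int_0^\infty J_x\theta\ \longrightarrow\ 0.$$

Testing the equation for $R$ with $1-R$ gives

$$\int R_x^2+R(1+R)(1-R)^2=\int(1-R)(R_t+R\theta_x^2)\ \longrightarrow\ 0.$$

Thus $\mathcal E_0(\mathcal A(t))$ decreases from $b_0$ to $0$, and $\iint|\mathcal A_t|^2=b_0$. The linearised equation gives $\iint|\mathcal A_{xt}|^2\le\iint|\mathcal A_t|^2$, so $\Gamma$ is well defined.

**Step 3: the constant.** Insert $\mathcal A_{xt}=\mathcal A_{xxx}+(1-\rho)\mathcal A_x-\rho_x\mathcal A$ and integrate by parts. This gives

$$\int\operatorname{Im}(\bar{\mathcal A}_t\mathcal A_{xt})=\frac d{dt}\int\Big[-\tfrac12\operatorname{Im}(\bar{\mathcal A}_x\mathcal A_{xx})+\big(\tfrac12-\tfrac\rho4\big)J\Big]+\int\rho_xJ_x.$$

The integral of the bracket tends to $0$ as $t\to-\infty$, because $K$ is real. It tends to $-\pi/4$ as $t\to\infty$, by Step 2 and the identity $(\frac12-\frac\rho4)J=\frac14(1-(1-\rho)^2)\theta_x$. Hence

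$$\Gamma=-\frac\pi4+\iint\rho_xJ_x\,dx\,dt.$$

By Step 1 and symmetry, the integrand is nonnegative. It is positive at $x=1$ for very negative $t$. ∎

## References

[BGN] F. Bouchet, K. Gawędzki, C. Nardini. Perturbative calculation of quasi-potential in non-equilibrium diffusions: a mean-field example. arXiv:1509.03273.

[BHP] D. Blömker, M. Hairer, G. A. Pavliotis. Modulation equations: stochastic bifurcation in large domains. *Comm. Math. Phys.* 258 (2005), 479–512.

[BMS] N. Berglund, G. S. Medvedev, G. Simpson. Metastability in the stochastic nearest-neighbor Kuramoto model of coupled phase oscillators. arXiv:2412.15136.

[CE] P. Collet, J.-P. Eckmann. *Instabilities and Fronts in Extended Systems.* Princeton University Press, 1990.

[CH] M. C. Cross, P. C. Hohenberg. Pattern formation outside of equilibrium. *Rev. Mod. Phys.* 65 (1993), 851–1112.

[CS] P. Cannarsa, C. Sinestrari. *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control.* Birkhäuser, 2004.

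[FW] M. I. Freidlin, A. D. Wentzell. *Random Perturbations of Dynamical Systems.* Third edition, Springer, 2012.

[IP] G. Iooss, M.-C. Pérouème. Perturbed homoclinic solutions in reversible 1:1 resonance vector fields. *J. Differential Equations* 102 (1993), 62–88.

[Ke] M. Kerszberg. *Phys. Rev. B* 27 (1983), 3909, and 28 (1983), 247.

[Ku] D. A. Kurtze. Noise and dynamical pattern selection. *Phys. Rev. Lett.* 77 (1996), 63; arXiv:patt-sol/9511002.

[LA] J. S. Langer, V. Ambegaokar. Intrinsic resistive transition in narrow superconducting channels. *Phys. Rev.* 164 (1967), 498–510.

[OKS] D. Obeid, J. M. Kosterlitz, B. Sandstede. State selection in the noisy stabilized Kuramoto–Sivashinsky equation. *Phys. Rev. E* 81 (2010), 066205.

[P1] A. Puhalskii. *Large Deviations and Idempotent Probability.* Chapman & Hall/CRC, 2001.

[P2] A. Puhalskii. Large deviation limits of invariant measures. arXiv:2006.16456.

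[QZC] L. Qiao, Z. Zheng, M. C. Cross. Minimum-action paths for wave-number selection in nonequilibrium systems. *Phys. Rev. E* 93 (2016), 042204.

[SK] S. Saxena, J. M. Kosterlitz. Wavenumber selection in pattern forming systems. arXiv:1902.01245.

[VHST] J. Viñals, E. Hernández-García, M. San Miguel, R. Toral. *Phys. Rev. A* 44 (1991), 1123.
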